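\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sk}{\mathscr{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{\textbf{A direct proof of the composition theorem for Boutet de Monvel operators on Lie manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

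\begin{document}
\maketitle

\section*{Abstract}
We give a direct proof of Bohlen's theorem that the equivariant Boutet de Monvel calculus of a Lie manifold with boundary is closed under composition. On the double of the manifold, the singular Green, trace, potential and boundary pseudodifferential operators form an ideal, for reasons unrelated to the transmission property. Modulo this ideal, an operator with the transmission property is triangular with respect to the two halves of the double. The theorem follows from these two facts by one identity. We use only the ordinary pseudodifferential calculus and Seeley's extension formula. The classical composition theorem of Boutet de Monvel is not assumed.

\medskip
\noindent\textbf{Keywords:} transmission property, singular Green operator, Lie groupoid.

\section{Introduction}

This note concerns the calculus of boundary value problems on Lie manifolds constructed by Bohlen in \cite{B}. That calculus combines the algebra of Boutet de Monvel \cite{BM} with the pseudodifferential operators on a Lie groupoid \cite{NWX}, and the main theorem of \cite{B} states that it is closed under composition. The proof given there treats ten products of conormal distributions with the composition theorem for Fourier integral operators. It then applies, in each fiber of the groupoid, the classical composition theorem of Boutet de Monvel, for which see \cite[Chapter 2]{G96} or \cite{RS}. Our proof uses neither of these theorems.

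\subsection{Overview}

Let $(X,\V)$ be a Lie manifold of dimension $n$ with boundary $Y$, cf.\ \cite{AIN}. Let $(M,2\V)$ be its double, with halves $X=X_+$ and $X_-$. Thus $M$ is a compact manifold with corners, and the vector fields of $2\V$ span the normal direction at each point of $Y$. Let $\G\rightrightarrows M$ be a Hausdorff Lie groupoid integrating $2\V$, with range $r$, source $s$ and fibers $\G_x=s^{-1}(x)$. The boundary structure of \cite{B} consists of
\[
\X=r^{-1}(Y),\qquad \G_\partial=\G_Y^Y,\qquad \G^\pm=\G_{X_\pm}^{X_\pm},
\]
and the inverse image $\X^{-1}$ of $\X$ under inversion. Amenability and local triviality of $\G$ will not be needed.

An \emph{extended operator} of order $m$ is an equivariant family on the fibers $\G_x\sqcup\X_x$ of the form
\[
A=\begin{pmatrix}P&0\\0&0\end{pmatrix}+\begin{pmatrix}G&K\\T&S\end{pmatrix},
\]
where $P$ is pseudodifferential with the transmission property. We call the second matrix a \emph{boundary operator}. The calculus $\B^{m,0}(\G^+,\G_\partial)$ consists of the truncations $A_+=\chi^+A\chi^0$, where $\chi^0$ extends by zero from $\G^+$ and $\chi^+$ restricts to $\G^+$. Precise definitions follow in Sections 2 and 3.

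The proof rests on two facts. Let $\chi^-$ be the characteristic function of the negative half of the fibers.

\emph{i)} Boundary operators are stable under multiplication by arbitrary pseudodifferential operators. If $E,F$ are boundary operators, then so are $EF$ and $E\chi^-F$.

\emph{ii)} For every extended operator $A$ there are boundary operators $E_A^+$ and $E_A^-$, each of which agrees with $A$ on one of the two off-diagonal blocks determined by the halves.

Together they show that the transmission property passes to products, and they give
\begin{equation}\label{key}
A_+B_+=\bigl(AB-E_A^+\,\chi^-E_B^-\bigr)_+ \qquad\text{if $B$ has order $\le 0$.}
\end{equation}

\subsection{Results}

\begin{Thm}\label{main}
Let $m,m'\in\Zz$ with $m'\le 0$. Then
\[
\B^{m,0}(\G^+,\G_\partial)\cdot\B^{m',0}(\G^+,\G_\partial)\subseteq\B^{m+m',0}(\G^+,\G_\partial).
\]
\end{Thm}

The case $m'=0$ is \cite[Theorem 1.1]{B}. For the pair groupoid we recover the classical theorem for operators of type zero. As in \cite{B}, symbols are H\"ormander symbols of type $(1,0)$. The representation theorem and the parametrix construction of \cite{B} are not treated here.

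Two conventions are left implicit in \cite{B}. First, the boundary operators are described there as conormal distributions decaying rapidly in the normal direction, so that their truncations are the classical operators in each fiber. We write out these estimates in Definition \ref{Def:S}; Remark \ref{Rem:decay} shows that the theorem fails without them. Second, the normalization of orders is left open. Our proof covers the usual choices simultaneously.

Most of the ingredients are known. Symbol-kernel estimates and the factorization $(PQ)_+-P_+Q_+=G^+(P)G^-(Q)$, of which \eqref{key} is a matrix version, are due to Grubb \cite{G84,G96}. The first half of Lemma \ref{Lem:corner} is her result that $G^\pm(P)$ are singular Green operators, proved by the usual Taylor expansion. Grubb and H\"ormander \cite{GH} study the transmission property in terms of kernels. Schrohe \cite{S} presents the classical calculus through operator-valued symbols, and Taylor \cite[Chapter 7]{T} describes potential operators by bounded families of tangential operators. Working with operators extended to the double is Bohlen's starting point. The invariant collar also appears in the work of Debord and Skandalis \cite{DS}, who obtain a related $C^*$-algebraic calculus from blowups. Our contribution is the arrangement. All products are formed on the double, where no boundary terms arise, and the transmission property enters only through triangularity.

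Sections 2 and 3 contain the definitions, on $\Rr^n$ and on the groupoid respectively. In Section 4 we prove \emph{i)} and \emph{ii)} on $\Rr^n$. In Section 5 we transfer them to $\G$ and prove Theorem \ref{main}.

\section{Boutet de Monvel's calculus}

Write $(y,t)\in\Rr^{n-1}\times\Rr$, with dual variables $(\xi,\tau)$. Let $\Psi^m(\Rr^n)$ be the operators with left symbols in the uniform class $S^m_{1,0}$, and let $\Psi_\partial^\mu=\Psi^\mu(\Rr^{n-1})$. These spaces carry the topology of their symbols. We use the following standard facts from \cite[Sections 18.1 and 18.2]{H}.
\begin{itemize}
\item Composition $\Psi^\mu\times\Psi^\nu\to\Psi^{\mu+\nu}$, the adjoint, and the action on Schwartz functions are continuous. The kernels are smooth off the diagonal and depend there continuously on the symbol. Operators of order $0$ are bounded on $L^2$.
\item Let $h$ be a diffeomorphism between open subsets of $\Rr^{n-1}$, and let $a(y,y',\xi)$ be a symbol of order $\mu$ with $(y,y')$-support in a fixed compact set. Then $\int e^{i(h(y)-h(y'))\cdot\xi}a\,d\xi$ is the kernel of an element of $\Psi^\mu_\partial$, which depends continuously on $a$.
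\end{itemize}
Since we deal with differentiable families, all data also depend smoothly on a base point $x$, which we suppress. \emph{Every estimate is understood uniformly in $x$, and also for all $x$-derivatives.} The facts above hold with such a parameter.

\subsection{Boundary operators}

We write $F=\Oo(\mu)$ if a family $F$ of operators is bounded in $\Psi_\partial^\mu$.

\begin{Def}\label{Def:S}
Let $D\subseteq\Rr^N$ be a product of lines and open half-lines $\Rr_\pm$. The space $\Sk^\mu(D)$ consists of the families $F(\bt)$, $\bt\in D$, of operators on $\Rr^{n-1}$ with smooth symbol $f(y,\xi,\bt)$ such that
\[
\bt^\alpha\partial_\bt^\beta F(\bt)=\Oo(\mu-|\alpha|+|\beta|)\quad\text{for all }\alpha,\beta.
\]
Equivalently, for all $\alpha,\beta,\gamma,L$,
\begin{equation}\label{est}
|\partial_\xi^\alpha\partial_y^\beta\partial_\bt^\gamma f|\le C\jap{\xi}^{\mu-|\alpha|+|\gamma|}(1+|\bt|\jap{\xi})^{-L}.
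\end{equation}
For $N=0$ this is the space $\Psi_\partial^\mu$.
\end{Def}

By Taylor's formula, $F$ is $k$ times continuously differentiable with values in $\Psi_\partial^{\mu+k+1}$. Hence products of such families obey the Leibniz rule.

\begin{Def}\label{Def:E}
Fix $\theta\in\Rr$. The space $\E^m(\Rr^n)$ of \emph{boundary operators} consists of the matrices
\[
E=\begin{pmatrix}G&K\\T&S\end{pmatrix},\qquad G\in\Sk^{m+1}(\Rr^2),\quad K\in\Sk^{m+\theta}(\Rr),\quad T\in\Sk^{m+1-\theta}(\Rr),\quad S\in\Psi_\partial^m.
\]
They act on $\mathcal S(\Rr^n)\oplus\mathcal S(\Rr^{n-1})$ by
\[
(Gf)(t)=\int G(t,u)f(u)\,du,\qquad (Kg)(t)=K(t)g,\qquad Tf=\int T(u)f(u)\,du,
\]
where $f(u)=f(\cdot,u)$. An operator on the first summand is identified with the matrix having it as upper left entry and zeros elsewhere. This applies in particular to $\chi^-$, the multiplication by the characteristic function of $\{t<0\}$.
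\end{Def}

\begin{Rem}\label{Rem:E}
\emph{i)} The estimates \eqref{est} say that $f(y,\xi,\bt/\jap{\xi})$ is a symbol of order $\mu$ with values in $\mathcal S(D)$. For $D=\Rr^N$ they are therefore equivalent to the estimates
\[
|\partial_{\xi,\boldsymbol\tau}^\alpha\partial_y^\beta\hat f|\le C\jap{\xi}^{\mu-N-|\alpha|}\bigl(1+|\boldsymbol\tau|/\jap{\xi}\bigr)^{-L}
\]
for the Fourier transform in $\bt$. So $G,K,T$ have kernels conormal to the diagonal of $\{t=0\}$, with symbols decaying rapidly in the normal direction. These are the extended operators of \cite[Section 5]{B}. Their restrictions to $t,u>0$ are the symbol-kernels of type zero in \cite{G96}. The orders of \cite{G96} correspond to $\theta=0$, and the symmetric convention to $\theta=\frac12$.

\emph{ii)} The adjoint $E^*$ has the same form, with $1-\theta$ in place of $\theta$. Differentiation under the integral shows that $E$ and $E\chi^-$ map Schwartz functions continuously to Schwartz functions. The kernel of $E$ is smooth except where $t=u=0$ and $y=y'$. Every smooth compactly supported kernel belongs to $\E^m(\Rr^n)$ for all $m$.
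\end{Rem}

\subsection{The transmission property}

Let $P\in\Psi^m(\Rr^n)$ have symbol $p$. Let $P^{(j)}\in\Psi^m(\Rr^n)$ be the $j$-fold commutator of $\partial_t$ with $P$; its symbol is $\partial_t^jp$. Let $\kappa_P(t,z)$ be the operator on $\Rr^{n-1}$ with symbol
\[
\frac1{2\pi}\int e^{iz\tau}p(y,t,\xi,\tau)\,d\tau,
\]
understood as a distribution in $z$. Then $(Pf)(t)=\int P(t,u)f(u)\,du$, with the \emph{partial kernel} $P(t,u)=\kappa_P(t,t-u)$.

Multiplying $\partial_z^l\partial_t^j\kappa_P$ by $z^k$ corresponds, up to a constant, to the symbol $\partial_\tau^k(\tau^l\partial_t^jp)$. Since $\int(\jap{\xi}^2+\tau^2)^{\nu/2}d\tau=C_\nu\jap{\xi}^{\nu+1}$ for $\nu\le-2$, we obtain
\begin{equation}\label{gen}
z^k\partial_z^l\partial_t^j\kappa_P(t,z)=\Oo(m+1-k+l)\qquad\text{whenever } m-k+l\le-2 .
\end{equation}
In particular $\kappa_P$ is smooth for $z\ne0$. The transmission property removes the restriction on $k$ and $l$ at $t=0$.

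\begin{Def}\label{Def:tr}
The operator $P$ has the \emph{transmission property}, written $P\in\Psi^m_{tr}(\Rr^n)$, if $\partial_t^j\kappa_P(0,\cdot)\in\Sk^{m+1}(\Rr_\pm)$ for all $j\ge0$ and both signs.
\end{Def}

By \eqref{gen}, operators with smooth compactly supported kernels have this property.

\begin{Rem}
This is Boutet de Monvel's condition, read on the Fourier side. In its usual form \cite{G96,RS,S} it asks that each $\partial_t^jp(y,0,\xi,\jap{\xi}\tau)$ be a symbol of order $m$ in $(y,\xi)$ with values in a space $H$. The elements of $H$ are sums of a polynomial in $\tau$ and the Fourier transforms of Schwartz functions on the two closed half-lines. Definition \ref{Def:tr} is the condition on the last two summands. The remaining part of $\kappa_P$ is supported at $z=0$ and corresponds to a polynomial of degree at most $m$. Its coefficients are automatically symbols, by interpolation at finitely many values of $\tau$.
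\end{Rem}

\section{Operators on groupoids}

\subsection{Local charts}

Choose a defining function $\rho$ of $Y$ with $X_\pm=\{\pm\rho\ge0\}$, and choose $V\in2\V$ with $V\rho=1$ near $Y$. After rescaling both, we have $V\rho=1$ on $\{|\rho|<1\}$. The right invariant lift of $V$ to $\G$ is complete because $M$ is compact. Its flow $\Phi_t$ preserves the fibers $\G_x$ and commutes with right translations. It gives the \emph{collar}
\[
\X\times(-1,1)\cong\{|\rho\circ r|<1\},\qquad(\zeta,t)\mapsto\Phi_t(\zeta).
\]
In the collar $t=\rho\circ r$, and right translations act on $\zeta$ alone.

An \emph{adapted chart} is an open set $\Omega\subseteq\G$ with coordinates $(x,y,t)$, such that $x$ represents $s$ and $t$ has the same sign as $\rho\circ r$. If $\Omega'$ is a chart of $\X$ with coordinates $(x,y)$, then $\Omega'\times(-1,1)$ is adapted. We call it a \emph{collar chart}.

\subsection{Extended and truncated operators}

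We consider families $A=(A_x)_{x\in M}$ of operators on $C_c^\infty(\G_x)\oplus C_c^\infty(\X_x)$, where $\X_x=\X\cap\G_x$. Smooth functions on $\G$ act on both summands by multiplication.

\begin{Def}\label{Def:fam}
Let $\mathcal C$ stand for $\Psi^m$, $\Psi_{tr}^m$ or $\E^m$. We write $A\in\mathcal C(\G)$ if the following conditions hold.

\emph{i)} The family commutes with right translations. Its \emph{reduced support}, the closure of the set of $\gamma\eta^{-1}$ with $(\gamma,\eta)$ in the support of a kernel, is compact.

\emph{ii)} The kernels are smooth for $\gamma\ne\eta$, jointly with $x$.

\emph{iii)} $\varphi A\psi\in\mathcal C(\Rr^n)$ for every adapted chart $\Omega$ and all $\varphi,\psi\in C_c^\infty(\Omega)$.
\end{Def}

The extended operators are the elements of
\[
\B^{m,0}(\G,\X)=\Psi^m_{tr}(\G)+\E^m(\G).
\]
On the first summand of each fiber, let $\chi^+$ be restriction to $\{\rho\circ r>0\}$, let $\chi^0$ be extension by zero from this set, and let $\chi^-$ be multiplication by the characteristic function of $\{\rho\circ r<0\}$. On the second summand, $\chi^+$ and $\chi^0$ are the identity and $\chi^-$ is zero. We put
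\[
\B^{m,0}(\G^+,\G_\partial)=\bigl\{A_+=(\chi^+A_x\chi^0)_{x\in X}: A\in\B^{m,0}(\G,\X)\bigr\}.
\]
In \cite[Section 7]{B} this class is also denoted $\B^{m,0}(\G^+,\X)$; an equivariant family on $\X$ is determined by its restriction to $\G_\partial$.

We check that the definition of $\E^m(\G)$ does not depend on the atlas.

\begin{Lem}\label{Lem:chart}
Suppose that the kernel of $E$ is smooth away from the diagonal of $\X$, and that $\varphi E\psi\in\E^m(\Rr^n)$ in collar charts. Then this holds in all adapted charts.
\end{Lem}

\begin{proof}
By a partition of unity we may take $\varphi,\psi$ supported near one point of $\X$. In terms of adapted coordinates $(y,t)$, the collar coordinates are $(h(y)+t\,b(y,t),\,t\,c(y,t))$, with $h$ a diffeomorphism and $c>0$. Let $g$ be the symbol of the entry $G$ in collar coordinates. The kernel of $\varphi G\psi$ is $\int e^{i(h(y)-h(y'))\cdot\xi}a\,d\xi$, where
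\[
a=J\,e^{i(t\,b(y,t)-u\,b(y',u))\cdot\xi}\;g\bigl(h(y)+t\,b(y,t),\,\xi,\,t\,c(y,t),\,u\,c(y',u)\bigr),
\]
and $J\in C_c^\infty$ collects the cutoffs and the Jacobian. The function $a$ satisfies \eqref{est}, with $(y,y')$ in place of $y$. Indeed, the chain rule only produces additional powers of $1+|(t,u)|\jap{\xi}$, and $g$ absorbs them. The passage from $a$ to the left symbol is linear, independent of $(t,u)$, and continuous in every order. Hence $\varphi G\psi\in\Sk^{m+1}(\Rr^2)$. For the other entries put $t=0$, $u=0$, or both.
\end{proof}

\section{Compositions}

In this section all operators act on $\Rr^n$.

\subsection{The ideal of boundary operators}

We need one integral estimate. Let $H(z)$ be a family whose symbol is continuous in $z$ and may depend on further variables. For every interval $I$,
\begin{equation}\label{int}
H=\Oo(\mu+1)\ \text{ and }\ z^2H=\Oo(\mu-1)\quad\Longrightarrow\quad\int_IH(z)\,dz=\Oo(\mu).
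\end{equation}
Indeed, the derivative $\partial_\xi^\alpha\partial_y^\beta$ of the symbol is bounded by $C\jap{\xi}^{\mu-|\alpha|}\min\{\jap{\xi},z^{-2}\jap{\xi}^{-1}\}$, and the minimum has integral $4$ over $\Rr$.

\begin{Lem}\label{Lem:ideal}
The products $\E^m\E^{m'}$, $\E^m\chi^-\E^{m'}$, $\Psi^m\E^{m'}$ and $\E^m\Psi^{m'}$ are contained in $\E^{m+m'}$.
\end{Lem}

\begin{proof}
\emph{i)} Every entry of the first two products is a sum of terms
\[
F(\bt)F'(\bu)\qquad\text{or}\qquad\int_IF(\bt,z)F'(z,\bu)\,dz,\qquad I\in\{\Rr,\Rr_-\}.
\]
Here $F\in\Sk^\mu$, $F'\in\Sk^\nu$, and each of $\bt,\bu$ is a real variable or is absent. Weights and derivatives in $\bt$ fall on $F$, those in $\bu$ fall on $F'$, and they merely shift $\mu$ and $\nu$. So the first term belongs to $\Sk^{\mu+\nu}$. In the second we have $FF'=\Oo(\mu+\nu)$ and $z^2FF'=\Oo(\mu+\nu-2)$, so by \eqref{int} it belongs to $\Sk^{\mu+\nu-1}$. These are the orders required by Definition \ref{Def:E}.

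\emph{ii)} Let $P\in\Psi^m$ act on $F(t,\bu)\in\Sk^\mu$ in the variables $(y,t)$. We claim that $PF\in\Sk^{m+\mu}$.

We first show that $PF=\Oo(m+\mu)$. Write $P=P_0(1-\Delta)^N$, where $P_0$ has order $m-2N\le-2$. Since $(1-\Delta)^NF\in\Sk^{\mu+2N}$, we may assume that $m\le-2$. Then
\[
(PF)(t,\bu)=\int\kappa_P(t,z)F(t-z,\bu)\,dz .
\]
By \eqref{gen} we have $\kappa_P=\Oo(m+1)$ and $z^2\kappa_P=\Oo(m-1)$. So \eqref{int} gives the bound.

Next,
\[
t\,PF=P(tF)+[t,P]F,\qquad\partial_tPF=P(\partial_tF)+P^{(1)}F,
\]
with $[t,P]\in\Psi^{m-1}$ and $P^{(1)}\in\Psi^m$. Weights and derivatives in $\bu$ commute with $P$. By induction, $(t,\bu)^\alpha\partial_{t,\bu}^\beta(PF)$ is a finite sum of products $P'F'$ of total order $m+\mu-|\alpha|+|\beta|$. The bound just proved applies to each of them, and the claim follows.

This settles $\Psi^m\E^{m'}$. Taking adjoints settles $\E^m\Psi^{m'}$.
\end{proof}

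\subsection{Triangular operators}

The two off-diagonal blocks correspond to the quadrants $D_\pm=\{(t,u):\pm t>0>\pm u\}$.

\begin{Lem}\label{Lem:corner}
An operator $P\in\Psi^m$ has the transmission property if and only if the partial kernels of all $P^{(j)}$, $j\ge0$, belong to $\Sk^{m+1}(D_+)$ and to $\Sk^{m+1}(D_-)$.
\end{Lem}

\begin{proof}
Let $P\in\Psi^m_{tr}$. On $D_\pm$ the variable $z=t-u$ satisfies $|z|=|t|+|u|$. Taylor's formula in $t$ gives
\begin{align*}
z^k\partial_z^l\kappa_P(t,z)={}&\sum_{j<N}\frac{(t/z)^j}{j!}\,z^{k+j}\partial_z^l\partial_t^j\kappa_P(0,z)\\
&+\frac{(t/z)^N}{(N-1)!}\int_0^1(1-\sigma)^{N-1}z^{k+N}(\partial_z^l\partial_t^N\kappa_P)(\sigma t,z)\,d\sigma .
\end{align*}
Since $|t/z|\le1$, the sum is $\Oo(m+1-k+l)$ by Definition \ref{Def:tr}. For $N\ge\max\{1,m+l+2\}$ the remainder is $\Oo(m+1-k+l)$ by \eqref{gen}. The same bound holds for every $P^{(j)}$, because $P^{(j)}\in\Psi^m_{tr}$.

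A derivative of order $d$ of $P(t,u)$ is a linear combination of terms $(\partial_z^l\kappa_{P^{(j)}})(t,t-u)$ with $l\le d$. A monomial of degree $k$ in $(t,u)$ is bounded by $|z|^k$. Hence $P(t,u)\in\Sk^{m+1}(D_\pm)$, and likewise for all $P^{(j)}$.

For the converse, let $t\to0$ in $P^{(j)}(t,u)$ and use $\partial_t^j\kappa_P(0,z)=P^{(j)}(0,-z)$.
\end{proof}

By \cite{See} there are real numbers $c_0,c_1,\dots$ such that $\sum_k|c_k|2^{kj}<\infty$ and $\sum_kc_k(-2^k)^j=1$ for all $j\ge0$. For $F\in\Sk^\mu$ given on a half-line in the variable $t$, define $F$ on the opposite half-line by
\begin{equation}\label{seeley}
F(t)=\sum_kc_kF(-2^kt).
\end{equation}
The first property of the $c_k$ preserves the bounds of Definition \ref{Def:S}. The second makes all derivatives match at $t=0$. Applying \eqref{seeley} in $t$ and then in $u$, we extend any element of $\Sk^\mu(D_\pm)$ to an element of $\Sk^\mu(\Rr^2)$.

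Call an operator on $\mathcal S(\Rr^n)$ \emph{triangular} for $D_\pm$ if its kernel vanishes on $D_\pm$. Equivalently, it preserves the Schwartz functions supported in $\{\pm t\le0\}$. So products of triangular operators are triangular. By Lemma \ref{Lem:corner} and \eqref{seeley}, for $P\in\Psi^m_{tr}$ and either quadrant there is a $G\in\Sk^{m+1}(\Rr^2)$ such that $P-G$ is triangular.

\begin{Lem}\label{Lem:tr}
$\Psi_{tr}^m\Psi_{tr}^{m'}\subseteq\Psi_{tr}^{m+m'}$.
\end{Lem}

\begin{proof}
Let $P\in\Psi^m_{tr}$ and $Q\in\Psi^{m'}_{tr}$. Fix a quadrant $D$, and choose $G,G'$ as above so that $P-G$ and $Q-G'$ are triangular. Then
\[
(P-G)(Q-G')=PQ-(PG'+GQ-GG')
\]
is triangular. By Lemma \ref{Lem:ideal}, the partial kernel of $PQ$ therefore belongs to $\Sk^{m+m'+1}(D)$. The same holds for $(PQ)^{(j)}=\sum_i\binom jiP^{(i)}Q^{(j-i)}$, since each factor has the transmission property. Now apply Lemma \ref{Lem:corner}.
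\end{proof}

\section{The calculus}

\subsection{Localization}

The families of Definition \ref{Def:fam} are properly supported. By a partition of unity and Remark \ref{Rem:E}, they and their adjoints preserve smooth compactly supported functions, also in the presence of additional smooth parameters. So do $E\chi^-$ and $E^*\chi^-$ for $E\in\E^m(\G)$. By duality, all the families act continuously on distributions in each fiber.

\begin{Prop}\label{Prop:loc}
The inclusions of Lemmas \ref{Lem:ideal} and \ref{Lem:tr} hold on $\G$. In particular $\B^{m,0}(\G,\X)\,\B^{m',0}(\G,\X)\subseteq\B^{m+m',0}(\G,\X)$.
\end{Prop}

\begin{proof}
Let $C=A\chi B$ be one of these products, with $\chi=1$ or $\chi=\chi^-$. We check Definition \ref{Def:fam}.

\emph{i)} The product is equivariant, since $\rho\circ r$ is right invariant. Its reduced support lies in the product of the reduced supports of $A$ and $B$.

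\emph{ii)} Let $\varphi_1,\varphi_2\in C_c^\infty(\G)$ have disjoint supports. Choose $\psi\in C_c^\infty(\G)$ equal to $1$ near $\supp\varphi_1$ and to $0$ near $\supp\varphi_2$. Then
\[
\varphi_1C\varphi_2=\varphi_1A\chi\,[\psi B\varphi_2]+[\varphi_1A(1-\psi)]\,\chi B\varphi_2 .
\]
The operators in brackets have smooth compactly supported kernels. Since $A\chi$ and $B^*\chi$ preserve smoothness, so do both terms.

\emph{iii)} Let $\varphi_1,\varphi_2\in C_c^\infty(\Omega)$, and choose $\psi\in C_c^\infty(\Omega)$ equal to $1$ near both supports. Then
\[
\varphi_1C\varphi_2=(\varphi_1A\psi)\,\chi\,(\psi B\varphi_2)+\varphi_1A\chi\,[(1-\psi^2)B\varphi_2].
\]
The first term is covered by Lemma \ref{Lem:ideal} or Lemma \ref{Lem:tr}. The second has a smooth compactly supported kernel, as in \emph{ii)}.
\end{proof}

\subsection{Extension}

For $\gamma,\eta$ in the same fiber we now write $t=\rho(r(\gamma))$ and $u=\rho(r(\eta))$.

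\begin{Prop}\label{Prop:ext}
Let $A\in\B^{m,0}(\G,\X)$. For each sign there is an $E_A^\pm\in\E^m(\G)$ such that $A-E_A^\pm$ has only an upper left entry, and the kernel of this entry vanishes for $(t,u)\in D_\pm$.
\end{Prop}

\begin{proof}
It suffices to treat $A=P\in\Psi^m_{tr}(\G)$. Let $k$ be its kernel, and let $\omega\in C_c^\infty(-\frac12,\frac12)$ equal $1$ near $0$. The kernel $(1-\omega(t-u))k$ is smooth and equivariant, with compact reduced support. So it belongs to $\E^m(\G)$.

On $D_\pm$ the remaining part $\omega(t-u)k$ vanishes for $|t|+|u|\ge\frac12$, so it is supported in the collar. Regard it as a function $H(t,u)$ on $D_\pm$ with values in equivariant families on $\X$. Let $\varphi,\psi\in C_c^\infty(\X)$. If they are supported in a common chart, then $\varphi H\psi\in\Sk^{m+1}(D_\pm)$ by Lemma \ref{Lem:corner}. If their supports are disjoint, the kernel of $\varphi H\psi$ is smooth up to the boundary of $D_\pm$.

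Extend $H$ to $\Rr^2$ by \eqref{seeley}. The extension $\widetilde H$ is supported in $|t|,|u|\le\frac12$. The formula involves only $t$ and $u$, so it commutes with $\varphi$, $\psi$ and right translations. Hence $\widetilde H$ is equivariant and satisfies the hypotheses of Lemma \ref{Lem:chart}.

Finally, $\Phi_t(\zeta)=\Phi_t(1_{r(\zeta)})\,\zeta$, and the set $L=\{\Phi_t(1_y):y\in Y,\ |t|\le\frac12\}$ is compact. If $R$ is the reduced support of $P$, that of $\widetilde H$ lies in the compact set $LL^{-1}R\,LL^{-1}$. Thus $\widetilde H\in\E^m(\G)$, and we take $E_P^\pm=\widetilde H+(1-\omega(t-u))k$.
\end{proof}

\subsection{Composition}

A compactly supported $L^2$-function carried by one half of a fiber is an $L^2$-limit of test functions in the open half. So Proposition \ref{Prop:ext} gives, for smooth compactly supported $w$ and $f$,
\begin{equation}\label{blocks}
\chi^+A\chi^-w=\chi^+E_A^+\chi^-w,\qquad (A-E_A^-)\chi^0f=0\ \text{ on }\{t<0\}.
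\end{equation}
Let $f\in C_c^\infty(\G^+)\oplus C_c^\infty(\X\cap s^{-1}(X))$, with smoothness up to the boundary, and let $\tilde f$ be a smooth compactly supported extension. Then $\chi^0f=\tilde f-\chi^-\tilde f$, so $A_+f=\chi^+(A\tilde f-E_A^+\chi^-\tilde f)$. Thus the truncated operators preserve this space, and their products are defined.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\in\B^{m,0}(\G,\X)$ and $B\in\B^{m',0}(\G,\X)$, and put $v=B\chi^0f$. Since $m'\le0$, the first component of $v$ is an $L^2$-function in each fiber. Hence $\chi^0\chi^+v=v-\chi^-v$. By \eqref{blocks} we have $\chi^-v=\chi^-w$, where $w=E_B^-\chi^0f$ is smooth. Using \eqref{blocks} once more,
\[
A_+B_+f=\chi^+A(v-\chi^-w)=\chi^+\bigl(AB-E_A^+\chi^-E_B^-\bigr)\chi^0f .
\]
This is \eqref{key}. By Proposition \ref{Prop:loc}, the operator in parentheses belongs to $\B^{m+m',0}(\G,\X)$.
\end{proof}

\begin{Rem}\label{Rem:decay}
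Rapid decay in the normal direction cannot be dropped from the definition. Let $M$ be a circle, $Y$ two points and $\G=M\times M$, and let $t$ be a coordinate centered at one point of $Y$. With $\omega$ as above and a non-integer $a>0$, let $K$ have kernel $\omega(t)|t|^a$ and let $T$ have kernel $\omega(u)$. Both kernels are conormal, of arbitrarily negative order if $a$ is large. The product of the truncations has kernel $\omega(t)t^a\omega(u)$ for $t,u>0$. This is not smooth up to the points $(0,u)$ with small $u>0$. But the kernel of $P+G$ is smooth at these points whenever $P$ is pseudodifferential and $G$ is conormal to the diagonal of $Y$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AIN} B.~Ammann, A.~D.~Ionescu, V.~Nistor, \emph{Sobolev spaces on Lie manifolds and regularity for polyhedral domains}, Doc. Math. 11 (2006), 161--206.

\bibitem{B} K.~Bohlen, \emph{Boutet de Monvel operators on Lie manifolds with boundary}, arXiv:1507.01543.

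\bibitem{BM} L.~Boutet de Monvel, \emph{Boundary problems for pseudo-differential operators}, Acta Math. 126 (1971), 11--51.

\bibitem{DS} C.~Debord, G.~Skandalis, \emph{Blowup constructions for Lie groupoids and a Boutet de Monvel type calculus}, arXiv:1705.09588.

\bibitem{G84} G.~Grubb, \emph{Singular Green operators and their spectral asymptotics}, Duke Math. J. 51 (1984), 477--528.

\bibitem{G96} G.~Grubb, \emph{Functional Calculus of Pseudodifferential Boundary Problems}, 2nd ed., Birkh\"auser, 1996.

\bibitem{GH} G.~Grubb, L.~H\"ormander, \emph{The transmission property}, Math. Scand. 67 (1990), 273--289.

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{NWX} V.~Nistor, A.~Weinstein, P.~Xu, \emph{Pseudodifferential operators on differential groupoids}, Pacific J. Math. 189 (1999), 117--152.

\bibitem{RS} S.~Rempel, B.-W.~Schulze, \emph{Index Theory of Elliptic Boundary Problems}, Akademie-Verlag, 1982.

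\bibitem{S} E.~Schrohe, \emph{A short introduction to Boutet de Monvel's calculus}, in: Approaches to Singular Analysis, Oper. Theory Adv. Appl. 125, Birkh\"auser, 2001, 85--116.

\bibitem{See} R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. 15 (1964), 625--626.

\bibitem{T} M.~E.~Taylor, \emph{Partial Differential Equations II}, Springer, 1996.

\end{thebibliography}

\end{document}
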